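\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A short proof of the invariant decomposition theorem]
{A short proof of the invariant decomposition theorem for commuting
transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\dots,T_n$ be commuting bijections of a set. Farkas, Harangi,
Keleti and R\'ev\'esz described the sums $f_1+\dots+f_n$ of
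$T_j$-invariant real functions by difference equations indexed by
partitions. We give a short, self-contained proof of their theorem. It
consists of averaging the given function once and using that every
two-sided sequence is a sequence of differences.

The argument also shows that, for translations of a torsion free Abelian
group, the values may lie in any Abelian group. In dual form it applies
to non-invertible transformations, and so answers a question of Farkas
and R\'ev\'esz.
\end{abstract}

\maketitle

\section{Introduction}

We begin with an example. Write $\Delta_af(x)=f(x+a)-f(x)$, and suppose
that $f:\RR\to\RR$ satisfies $\Delta_6f=0$ and $\Delta_2\Delta_3f=0$. Put
\[
F(x)=f(x)+f(x+2)+f(x+4).
\]
By the first equation $F$ is $2$-periodic. By the second $\Delta_2f$ is
$3$-periodic, and hence so is $F-3f$, a sum of translates of
$\Delta_2f$. Thus $f$ is a $2$-periodic function plus a $3$-periodic one.
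The aim of this note is to show that the general theorem on such
decompositions needs little more than this computation.

The setting is the following. For a self-map $T$ of a nonempty set $A$
and a function $f$ on $A$, let $\Delta_Tf=f\circ T-f$, and call $f$
\emph{$T$-invariant} if $\Delta_Tf=0$. Given commuting maps
$T_1,\dots,T_n$, we ask when $f$ has an \emph{invariant decomposition}
\begin{equation}\label{eq:dec}
f=f_1+\dots+f_n,\qquad \Delta_{T_j}f_j=0\quad(j=1,\dots,n).
\end{equation}
The equation $\Delta_{T_1}\cdots\Delta_{T_n}f=0$ is necessary, but in
general it is not sufficient.

The problem goes back to I.~Z.~Ruzsa; see \cite{survey} for a survey. The
single equation above does suffice for bounded functions (Laczkovich and
R\'ev\'esz \cite{LR}), and for translations of $\RR$ by rationally
independent numbers (Wierdl \cite{W}) or by pairwise incommensurable ones
(Mortola and Peirone \cite{MP}; see also \cite{FR}). For arbitrary
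commuting maps, Farkas and R\'ev\'esz \cite{FR} found a necessary system
of equations, proved it sufficient for $n\le3$, and asked about larger
$n$. Farkas, Harangi, Keleti and R\'ev\'esz \cite{FHKR} settled the case
of invertible maps for every $n$. Their result is
Theorem~\ref{th:main} below, and theirs is the only earlier proof of it
that we know.

We keep the induction scheme of \cite{FHKR}, in which the hypothesis is
applied to $\Delta_Tf$ and to $\Delta_{T^m}f$, where $T$ is one of the
maps and $m$ is suitably chosen. In \cite{FHKR} the summands of
$\Delta_Tf$ are then averaged and corrected one by one, until each can be
written as $\Delta_T$ of an invariant function. This requires a
solvability criterion in terms of sums over cycles
\cite[Lemma~3.3]{FHKR}, a verification that these sums vanish for the
corrected summands, and a special choice of $T$.

Here we average $f$ itself, and never solve an equation for the summands
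of $\Delta_Tf$. No equation has to be solved along a cycle, so the
criterion, the corrections and their verification all disappear, and $T$
may be any of the maps. The two tools that remain are standard. Averaging
is the usual method for bounded functions \cite{LR,KS}, and summation
along infinite orbits (Lemma~\ref{lem:sum}, the cycle-free case of the
criterion) is the usual method for incommensurable periods; see
\cite{FR,KSz}.

The theorem is stated in Section~\ref{sec:char} and proved from scratch
in Section~\ref{sec:proof}. Section~\ref{sec:gen}, which is not needed
for that proof, contains two extensions. The second one answers the
question from \cite{FR}; we know of no earlier answer.

\section{Characterization of invariant decompositions}\label{sec:char}

Let $T_1,\dots,T_n$ be commuting bijections of $A$, and let $\cG$ be the
Abelian group they generate.

\begin{notation}
If $B$ is a nonempty finite subset of an Abelian group, then
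$[B]=\bigcap_{S\in B}\langle S\rangle$ is the group of common powers of
its elements.
\end{notation}

\begin{condition}\label{cond:main}
Whenever $\cO$ is an orbit of $\cG$, the sets $B_1,\dots,B_N$ form a
partition of $\{T_1|_\cO,\dots,T_n|_\cO\}$, and $S_j\in[B_j]$ for
$j=1,\dots,N$, we have
\begin{equation}\label{eq:cond}
\Delta_{S_1}\cdots\Delta_{S_N}(f|_\cO)=0.
\end{equation}
\end{condition}

\begin{theorem}[{\cite[Theorem~2.3]{FHKR}}]\label{th:main}
For commuting bijections $T_1,\dots,T_n$ of a set $A$, a function
$f:A\to\RR$ has a decomposition \eqref{eq:dec} if and only if
Condition~\ref{cond:main} holds.
\end{theorem}

\section{The proof of Theorem~\ref{th:main}}\label{sec:proof}

Both properties in the theorem can be checked orbit by orbit, so we
assume that $A$ is a single orbit. By commutativity it follows that
\begin{equation}\label{eq:free}
\text{two elements of $\cG$ that agree at one point are equal.}
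\end{equation}

For a finite set $\cT\subseteq\cG$, let
$V(\cT)=\sum_{S\in\cT}\ker\Delta_S$ be the space of functions that
decompose with respect to $\cT$. It is closed under composition with
elements of $\cG$. Call $f$ \emph{$\cT$-admissible} if
$\Delta_{S_1}\cdots\Delta_{S_N}f=0$ for all partitions $B_1,\dots,B_N$ of
$\cT$ and all $S_j\in[B_j]$. For $\cT=\emptyset$ each of the two
properties means $f=0$. We must show that they are equivalent for every
$\cT$.

\begin{proposition}[Necessity]\label{prop:nec}
Every function in $V(\cT)$ is $\cT$-admissible.
\end{proposition}

\begin{proof}
If $S\in B_j$, then $S_j$ is a power of $S$, so $\Delta_{S_j}$
annihilates the $S$-invariant summand. The difference operators commute,
so their product annihilates every summand.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $S,T\in\cG$, and suppose that $\langle S\rangle$ contains no positive
power of $T$. Then every $S$-invariant function $g$ equals $\Delta_Th$
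for some $S$-invariant $h$.
\end{lemma}

\begin{proof}
In each orbit of $\langle S,T\rangle$ fix a point $x$. By
\eqref{eq:free} and the hypothesis, a point $T^kS^lx$ of this orbit
determines $k$. Take a sequence $(c_k)_{k\in\ZZ}$ with
$c_{k+1}-c_k=g(T^kx)$, and put $h(T^kS^lx)=c_k$. Then $\Delta_Sh=0$ and
$\Delta_Th=g$.
\end{proof}

\begin{proof}[Proof of sufficiency]
We use induction on $|\cT|$, starting from the empty set. Let $f$ be
$\cT$-admissible and pick any $T\in\cT$. Let $B$ consist of those
$S\in\cT$ for which $\langle S\rangle$ contains a positive power of $T$.
Then $T\in B$, and $T^m\in[B]$ for some $m\ge1$.

The partitions having $\{T\}$ as a block show that $\Delta_Tf$ is
$(\cT\setminus\{T\})$-admissible. Those having $B$ as a block show that
$\Delta_{T^m}f$ is $(\cT\setminus B)$-admissible. By induction,
\[
\Delta_Tf\in V(\cT\setminus\{T\})
\qquad\text{and}\qquad
\Delta_{T^m}f\in V(\cT\setminus B).
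\]
Put $F=f+f\circ T+\dots+f\circ T^{m-1}$. Each $f\circ T^i-f$ is a sum of
functions $(\Delta_Tf)\circ T^\nu$, so the first relation gives
$F-mf\in V(\cT)$. By the second relation and Lemma~\ref{lem:sum}, applied
to each summand, there is $h\in V(\cT\setminus B)$ with
\[
\Delta_Th=\Delta_{T^m}f=\Delta_TF.
\]
Thus $F-h$ is $T$-invariant, and
\begin{equation}\label{eq:mf}
mf=(F-h)+h-(F-mf)\in V(\cT).
\end{equation}
Dividing by $m$ completes the proof.
\end{proof}

\section{Generalizations}\label{sec:gen}

The only division in the proof was its last step. For translations of a
torsion free group it can be avoided. The next theorem is
\cite[Theorem~4.1]{FHKR} without the assumption that $\Gamma$ is torsion
free, and the use of coprime multipliers is taken from there.

\begin{theorem}\label{th:group}
Let $\cT$ be a finite subset of a torsion free Abelian group $\cA$, and
let $\Gamma$ be any Abelian group. A function $f:\cA\to\Gamma$ is a sum
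of $a$-periodic functions $f_a:\cA\to\Gamma$, $a\in\cT$, if and only if
$\Delta_{b_1}\cdots\Delta_{b_N}f=0$ for all partitions $B_1,\dots,B_N$ of
$\cT$ and all $b_j\in[B_j]$.
\end{theorem}

\begin{proof}
Translations satisfy \eqref{eq:free}, so Section~\ref{sec:proof} applies
up to and including \eqref{eq:mf}, with $V(\cT)$ now a group of
$\Gamma$-valued functions. It remains to finish the induction step. If
$0\in\cT$, every function decomposes. Otherwise $B$ is a commensurability
class of $\cT$, and $[B]=\langle b\rangle$ with $b\ne0$. Write $b=m_aa$
for $a\in B$. Any $a\in B$ can play the role of $T$, with the same $B$
and with $m=|m_a|$. Hence $m_af\in V(\cT)$ for all $a\in B$.

If a prime $p$ divided every $m_a$, then $c=(m_a/p)a$ would not depend on
$a$, because $\cA$ is torsion free. This would give
$c\in\langle b\rangle$ and $pc=b$, which is impossible. So $1$ is an
integer combination of the $m_a$, and $f\in V(\cT)$.
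\end{proof}

Comparing $\Gamma=\RR$ with $\Gamma=\ZZ$ recovers
\cite[Corollary~4.2]{FHKR}: an integer valued function on $\cA$ that has
a real decomposition also has an integer one with the same periods.

Now let $T_1,\dots,T_n$ be arbitrary commuting self-maps of $A$. Write
$x\sim_iy$ if $T_i^lx=T_i^{l'}y$ for some $l,l'\ge0$. This is an
equivalence relation, and every $T_j$ preserves it. Condition~$(*)$ of
\cite{FR} can be stated as follows.

\begin{condition}\label{cond:star}
Whenever a partition $B_1,\dots,B_N$ of $\{1,\dots,n\}$, indices
$h_j\in B_j$, integers $k_j\ge1$ and a point $z\in A$ satisfy
\begin{equation}\label{eq:rel}
T_{h_j}^{k_j}z\sim_iz\qquad(i\in B_j,\ j=1,\dots,N),
\end{equation}
we have $\Delta_{T_{h_1}^{k_1}}\cdots\Delta_{T_{h_N}^{k_N}}f(z)=0$.
\end{condition}

\begin{theorem}\label{th:noninv}
For arbitrary commuting self-maps $T_1,\dots,T_n$ of $A$, a function
$f:A\to\RR$ has a decomposition \eqref{eq:dec} if and only if
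Condition~\ref{cond:star} holds.
\end{theorem}

In this situation no single exponent $m$ need work at all points. We
therefore dualize the argument of Section~\ref{sec:proof}, so that only
finitely many points occur at a time.

\begin{proof}
A \emph{word} is a product of the $T_i$, and a \emph{descendant} of $z$
is its image under a word. The relations \eqref{eq:rel} pass to
descendants. So, if \eqref{eq:dec} holds and $i\in B_j$, then
$\Delta_{T_{h_j}^{k_j}}f_i$ vanishes at all descendants of $z$. This
gives necessity, which is \cite[Theorem~4]{FR}.

For sufficiency, let $M$ be the real vector space with basis $A$, and
extend $f$ and the $T_i$ linearly. Put $M_i=(T_i-1)M$, so that $M/M_i$
has the $\sim_i$-classes as a basis. If $f$ vanishes on $\bigcap_iM_i$,
then it factors through the natural map $M\to\bigoplus_iM/M_i$, and this
gives \eqref{eq:dec}. For $J\subseteq\{1,\dots,n\}$, let $L_J$ be spanned
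by the vectors
\begin{equation}\label{eq:gen}
(T_{h_1}^{k_1}-1)\cdots(T_{h_N}^{k_N}-1)z,
\end{equation}
where $B_1,\dots,B_N$ partition $J$ and \eqref{eq:rel} holds; in
particular $L_\emptyset=M$. The space $L=L_{\{1,\dots,n\}}$ is invariant
under words, and Condition~\ref{cond:star} says that $f$ vanishes on it.
So it is enough to prove $\bigcap_iM_i\subseteq L$. We do this by
induction on $n$, the case $n=0$ being trivial.

Having a common descendant is an equivalence relation on $A$, and $M$,
$M_i$ and $L$ split into direct sums over its classes. We may therefore
assume that there is only one class. Let $B$ be the set of indices $i$
such that $T_1^kx\sim_ix$ for some $x\in A$ and $k\ge1$; note that
$1\in B$. Passing to a common descendant of these points and a common
multiple of these exponents, we find $x_0\in A$ and $m\ge1$ with
$T_1^mx_0\sim_ix_0$ for all $i\in B$.

Let $u\in\bigcap_iM_i$. By induction
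$u\in L_{\{1,\dots,n\}\setminus\{i\}}$ for each $i$, and adding the block
$\{i\}$ shows that $(T_i-1)u\in L$. Consequently
\begin{equation}\label{eq:word}
Pu\equiv u\pmod L\qquad\text{for every word $P$.}
\end{equation}

Write $u=(T_1-1)v$, and let $i\notin B$. The image of $v$ in $M/M_i$ is
fixed by $T_1$. Its support $E$, a finite set of $\sim_i$-classes, thus
satisfies $E\subseteq T_1E$ and is permuted by $T_1$. Since $i\notin B$,
no class is periodic under $T_1$. Hence $E$ is empty, that is,
$v\in M_i$.

By induction, $v$ is therefore a finite linear combination of vectors
\eqref{eq:gen} with $J=\{1,\dots,n\}\setminus B$. Choose a word $P$ that
sends each of the finitely many points $z$ involved to a descendant of
$x_0$. At the points $Pz$ we may add the block $B$, with distinguished
index $1$ and exponent $m$. Thus $(T_1^m-1)Pv\in L$. By \eqref{eq:word},
\[
(T_1^m-1)Pv=\sum_{\nu=0}^{m-1}T_1^\nu Pu\equiv mu\pmod L,
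\]
and so $u\in L$.
\end{proof}

\end{document}
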